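# Baryon condensation and partial deconfinement in weakly coupled QCD at finite temperature and chemical potential

Claude

*Autonomous unpublished manuscript*

## Abstract

Hanada, Holden and Watanabe have argued that, in the Veneziano limit of QCD, a baryon condensate opens a gap in the distribution of Polyakov line phases, and that partial deconfinement continues beyond this Gross-Witten-Wadia (GWW) transition. Because of the sign problem their argument is qualitative. We prove both statements for massless QCD on a three-sphere at zero coupling, keeping every gluon and quark mode, for $N_{\rm f}/N_{\rm c}\ge 1/(2\sqrt2)$. The tool is an exact expansion whose leading term describes $B$ baryons by a $\mathrm U(B)$ matrix model. It gives an explicit asymptotic formula for the canonical partition function, uniform up to $B$ of order $N_{\rm c}$, and a bound that excludes competing phases at every density. The transition is continuous along the entire GWW line, so the proposed critical point is absent at zero coupling. A density-dependent attraction can produce a first-order segment, but its jump cannot shrink to zero at an interior point of the line.

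## 1 Introduction

Between confinement and deconfinement, large-$N$ gauge theories have a regime in which only $M_{\rm deconf}$ of the $N\equiv N_{\rm c}$ colors are excited [2, 3]. At zero density this regime ends at the GWW transition, where the distribution of Polyakov line phases develops a gap. For weakly coupled QCD in the Veneziano limit, with $\eta=N_{\rm f}/N$ fixed, this was worked out in ref. [4].

Hanada, Holden and Watanabe (HHW) [1] extended the picture to finite baryon density. They made three proposals:

1. Baryon condensation is a GWW transition.
2. Beyond it lies a second partially deconfined phase, PD-2, in which all colors are active but $M_{\rm deconf}<N$.
3. The transition is of first order at low temperature and continuous at high temperature, with a critical point in between.

The quantitative work on these questions uses complex saddle points [6–10]. That method does not show that the chosen saddle dominates, so it cannot rule out a first-order jump to another one. HHW also note that a complex saddle has no clear interpretation in terms of states, so it does not determine $M_{\rm deconf}$.

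We avoid both problems by working at fixed baryon number $B$. The key observation is that *the $B$ baryons are the eigenvalues of a $\mathrm U(B)$ matrix model, and the arc they occupy is the GWW gap*. Our setting is the free theory on $\mathrm S^3$, which is the small-volume limit of asymptotically free QCD. We prove nothing about strong coupling or infinite volume.

Sec. 2 reviews the model and defines $M_{\rm deconf}$. Sec. 3 solves the model at fixed $B$, and Sec. 4 derives the phase structure. Sec. 5 contains a discussion, and Appendix A lists the notation.

### 1.1 A summary of the results

Set the radius of $\mathrm S^3$ to one, and let $\beta=1/T$ and $x=e^{-\beta}$. The gluon and quark spectra enter through

$$a_n=\frac{6x^{2n}-2x^{3n}}{(1-x^n)^3},\qquad f_n=\frac{4\eta\,x^{3n/2}}{(1-x^n)^3},\qquad \rho_n=\frac{f_n}{1-a_n},\qquad \gamma_n=\frac{a_n}{1-a_n}.$$

Put $m_0(T)=2\sum_n\rho_n$. The zero-density GWW temperature $T_c$ is the solution of $m_0=1$ with $a_1<1$ [4]. **Throughout we assume $0<T<T_c$ and $\eta\ge1/(2\sqrt2)\approx0.354$.** This includes the range $0.5\le\eta\le1$ used by HHW.

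Define

$$S(z)=\log z-\sum_{n\ge1}\frac{\rho_n}{n}(z^n-z^{-n}),\tag{1.1}$$

and let $r$ be the unique solution of $\sum_n\rho_n(r^n+r^{-n})=1$ in $(1,x^{-3/2})$. Then set

$$\mu_c(T)=T\,S(r)>0,\qquad \kappa=\sum_n n\rho_n(r^n-r^{-n}),\qquad \tilde\kappa=\kappa\,e^{2\sum_n\gamma_n/n}.\tag{1.2}$$

The constants $c,C,b_0>0$ below never depend on $N$ or $B$, and are locally uniform in $T$. We take $N$ large.

#### 1.1.1 Fixed baryon number

Let $Z_B$ be the canonical partition function, and let

$$Z_\infty=\prod_n(1-a_n)^{-1}\exp\Big(N^2\sum_n\frac{f_n\rho_n}{n}\Big)\tag{1.3}$$

be that of a free gas of mesons and glueballs.

**Theorem 1.** *Uniformly for $0\le B\le b_0N$,*

$$\frac{Z_B}{Z_\infty}=\frac{G(B+1)}{(2\pi)^{B/2}\,(N\tilde\kappa)^{B^2/2}}\exp\Big(-NB\beta\mu_c+O(B^3/N)+O(e^{-cN})\Big),\tag{1.4}$$

*where $G$ is the Barnes function. For every $B\ge0$,*

$$Z_B\le C\,Z_\infty\exp\big(-NB\beta\mu_c-cB\min(B,N)\big).\tag{1.5}$$

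#### 1.1.2 Finite chemical potential

Let $\mu$ be the quark chemical potential. The sizes $M_{\rm deconf}$ and $M_{\rm active}$ are defined in Sec. 2.2, and the gap is defined in Sec. 4.2.

**Theorem 2.**

*(a) **PD-1.** For $|\mu|<\mu_c$, we have $B=0$ with probability $1-O(e^{-cN})$. This sector has no gap. In it $M_{\rm active}=M_{\rm deconf}$, and $M_{\rm deconf}/N\to m_0$ in probability.*

*(b) **Continuous onset.** For $\mu=\mu_c+Td$ with $d>0$ small, $B/N$ lies within $Cb_*^{3/2}$ of $b_*$ with probability tending to one. Here $b_*$ is the small root of*

$$d=b_*\log(e\tilde\kappa/b_*).\tag{1.6}$$

*(c) **GWW transition.** If $B/N\to b\in(0,b_0]$, every limit point of the Polyakov line distribution has a gap.*

*(d) **PD-2.** For each $\epsilon>0$ there is $b_\epsilon>0$ with the following property. For $1\le B\le b_\epsilon N$, we have $M_{\rm active}=N$, and $|M_{\rm deconf}/N-m_0|<\epsilon$ with probability $1-O(e^{-cN})$.*

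Since $0<m_0<1$, parts (b)–(d) show that PD-2 occupies a strip adjoining the whole line $\mu=\mu_c(T)$.

#### 1.1.3 Connection to existing results

- Refs. [6, 7] found a continuous onset at low temperature from complex saddles. Ref. [8] followed the GWW line up to $T_c$, keeping only the first winding of the Polyakov line.
- Borisenko, Chelnokov and Voloshyn [9] obtained the logarithmic onset law in first-winding Polyakov loop models. Setting $\rho_n=\gamma_n=0$ for $n\ge2$ in (1.2) and (1.6) reproduces their eqs. (54) and (48) for the quadratic action.
- Voloshyn [10] included the full static quark determinant, with a first-winding gauge interaction. He notes that dominance over other saddles is not established.

Our formula for $\mu_c$ is the all-winding form of the criterion used in these papers. To our knowledge the following are new: the uniform formula (1.4), the proof that no other phase intervenes, the treatment of all gluon windings along the whole line, and the existence of PD-2.

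## 2 Weakly coupled QCD and partial deconfinement: a short review

### 2.1 The matrix model

The grand partition function is $Z=\sum_{B\in\mathbb Z}e^{NB\beta\mu}Z_B$, where [2, 4, 8]

$$Z_B=\int_{\mathrm U(N)}\!dU\,(\det U)^{-B}\exp\sum_{n\ge1}\frac1n\Big[a_n|\mathrm{tr}\,U^n|^2+(-1)^{n+1}Nf_n\big(\mathrm{tr}\,U^n+\mathrm{tr}\,U^{-n}\big)\Big].\tag{2.1}$$

The sum over $B$ imposes the $\mathrm{SU}(N)$ constraint. We have kept the trace part of the gluons, a decoupled neutral field that multiplies all $Z_B$ by the same factor. Since $Z_{-B}=Z_B$, we take $B\ge0$ and $\mu\ge0$.

The condition $a_1<1$ means $x<2-\sqrt3$. In this range

$$\frac{a_n}{f_n}=\frac{(3-x^n)\,x^{n/2}}{2\eta}<\frac1{\sqrt2\,\eta}\le2,\qquad\text{so}\qquad\gamma_n\le2\rho_n .\tag{2.2}$$

This is the only use of the lower bound on $\eta$.

The series $\sum\rho_nz^n$ has radius of convergence $x^{-3/2}$ and diverges there. The derivative $sS'(s)=1-\sum\rho_n(s^n+s^{-n})$ therefore decreases from $1-m_0>0$ to $-\infty$ on $[1,x^{-3/2})$. This gives the existence and uniqueness of $r$, and shows $S(r)>0$. For $s>1$ we also have

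$$\mathrm{Re}\,S(se^{i\theta})-S(s)=\sum_n\frac{\rho_n}{n}(s^n-s^{-n})(1-\cos n\theta)\ge\rho_1(s-s^{-1})(1-\cos\theta).\tag{2.3}$$

### 2.2 Young diagrams and the size of the deconfined sector

Quark creation operators carry an upper color index, antiquarks a lower one, and gluons one of each. The free Hamiltonian is invariant under independent $\mathrm U(N)$ rotations of the upper and lower indices. The Fock space thus splits into blocks $V_\sigma\otimes V_\lambda^*$, labeled by two Young diagrams.

A block contains a gauge singlet of baryon number $B$ exactly when $\sigma=\lambda+(B^N)$, that is, when $\sigma$ is $\lambda$ with $B$ full columns added. The singlet is then unique. It is the gauge average of a product of extremal weight vectors. In that product the lower indices take only the values $1,\dots,\ell(\lambda)$ and the upper indices only $1,\dots,\ell(\sigma)$, where $\ell$ counts rows. We define

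$$M_{\rm deconf}=\ell(\lambda),\qquad M_{\rm active}=\ell(\sigma).$$

At $B=0$ this is the row-counting definition of Berenstein and Yan [11] and of Shimada and Watanabe [12], and the excitations fit in an $\mathrm{SU}(M_{\rm deconf})$ block. For $B>0$ we have $M_{\rm active}=N$. Each color outside the block then appears exactly $B$ times as an upper index and never as a lower index, so it is excited only through the baryons.

### 2.3 Gaussian representation

Define $A_{\sigma\lambda}$ by the following identity of symmetric functions, with power sums $p_n,\bar p_n$ and Schur functions $s_\sigma,\bar s_\lambda$:

$$\exp\sum_n\frac1n\Big[a_np_n\bar p_n+(-1)^{n+1}Nf_n(p_n+\bar p_n)\Big]=\sum_{\sigma,\lambda}A_{\sigma\lambda}\,s_\sigma\,\bar s_\lambda .$$

The left side is the character of the Fock space. The thermal weight of the states with baryon number $B$ and $M_{\rm deconf}\le M$ is therefore

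$$Z_{B,M}=\sum_{\ell(\lambda)\le M}A_{\lambda+(B^N),\lambda},\qquad Z_{B,N}=Z_B .$$

Let $t_n=Nf_n+\xi_n$, where the $\xi_n$ are independent complex Gaussians with $\mathbb E|\xi_n|^2=na_n$. The dual Cauchy identity gives

$$A_{\sigma\lambda}=\mathbb E\big[s_{\sigma'}(t)\,s_{\lambda'}(\bar t)\big],\tag{2.4}$$

where a prime denotes the transposed diagram and the power sums are set to $t_n$ or $\bar t_n$. Hence $A$ is positive semidefinite, and $\sum_\lambda A_{\lambda\lambda}=\mathbb E\,e^{\sum|t_n|^2/n}=Z_\infty$. By orthogonality of characters, $Z_{0,M}$ is the integral (2.1) at $B=0$ taken over $\mathrm U(M)$, with the same couplings. Thus

$$Z_{0,M}\le Z_\infty .\tag{2.5}$$

This inequality holds for any summable real $f_n$ and any summable $a_n\in[0,1)$.

## 3 QCD in the Veneziano limit at fixed baryon number

### 3.1 Baryons as a U(B) matrix model

For variables $z=(z_1,\dots,z_n)$ and $w=(w_1,\dots,w_m)$, put

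$$P_k=\sum_iz_i^k-\sum_jw_j^k,\qquad Q=\sum_{k\ge1}\frac{\gamma_k}{k}P_kP_{-k},$$

$$D_{n,m}=\frac{e^{-Q}}{n!\,m!}\left(\frac{\Delta(z)\Delta(w)}{\prod_{i,j}(z_i-w_j)}\right)^2\prod_i\frac{dz_i}{2\pi i}\prod_j\frac{dw_j}{2\pi i},$$

where $\Delta$ is the Vandermonde determinant. By (2.2), $Q$ converges whenever all ratios of the variables have modulus below $x^{-3/2}$.

Fix a closed annulus $\mathcal A$ around $|z|=r$, contained in $(1+r)/2<|z|<x^{-3/2}$. For $h$ holomorphic on $\mathcal A$, the *baryon matrix model* is

$$I_B[h]=\frac1{B!}\oint_{|z_i|=r}\prod_{i=1}^B\frac{dz_i}{2\pi i\,z_i}\,e^{-NS(z_i)+h(z_i)}\prod_{i\ne j}\Big(1-\frac{z_i}{z_j}\Big)\,e^{-Q(z)},\qquad I_0=1 .$$

Write $S_M(z)=S(z)-(1-M/N)\log z$.

**Proposition 3.** *Let $M\le N$ and $1<s<(1+r)/2$. With $|w_j|=1$ and $|z'_j|=s$,*

$$\frac{Z_{B,M}}{Z_\infty}=I_B[0]+\sum_{m\ge1}\pm\oint D_{m,m}(z',w)\prod_je^{-NS_M(z'_j)+NS_M(w_j)}\;I_B[h_{z',w}],\tag{3.1}$$

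*where*

$$h_{z',w}(z)=\sum_j\log\frac{z-z'_j}{z-w_j}-\sum_k\frac{\gamma_k}{k}\Big(z^kP_{-k}(z',w)+z^{-k}P_k(z',w)\Big).$$

*Also, with $|w_j|=1$ and $|z_i|=r$,*

$$\frac{Z_B}{Z_\infty}=\sum_{m\ge0}\pm\oint D_{B+m,m}(z,w)\prod_iz_i^{-B}e^{-NS(z_i)}\prod_jw_j^{B}e^{NS(w_j)}.\tag{3.2}$$

The signs will not matter. The method is Murthy's Gaussian average of the Borodin-Okounkov expansion [13, 14]. For single-trace integrals, a reduction of the determinant insertion to a $B\times B$ determinant appears in ref. [15].

*Proof.* We use free fermions [13], with $\psi(z)=\sum\psi_kz^k$ and $\psi^*(w)=\sum\psi^*_kw^{-k-1}$. The state $|B\rangle$ has the sites $k<B$ filled. A diagram $\lambda'$ corresponds to the occupied sites $\lambda'_i-i$, and the vertex operators satisfy $\Gamma_-(\bar t)|0\rangle=\sum s_{\lambda'}(\bar t)|\lambda'\rangle$, with $\Gamma_+(t)$ the adjoint.

The condition $\ell(\lambda)\le M$ says that all sites $k\ge M$ are empty. The transpose of $\lambda+(B^N)$ is $(N^B,\lambda')$, which has $B$ extra particles at the sites $N,\dots,N+B-1$. So (2.4) gives

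$$Z_{B,M}=\mathbb E\,\langle B|\Gamma_+(t)\,\psi_{N+B-1}\cdots\psi_N\prod_{k\ge M}(1-\psi_k\psi_k^*)\,\Gamma_-(\bar t)|0\rangle .$$

Expand the product. The term of order $m$ is

$$\frac{(-1)^m}{m!}\sum_{k_j\ge M}\psi_{k_1}\cdots\psi_{k_m}\psi^*_{k_m}\cdots\psi^*_{k_1}.$$

The expansion converges absolutely under $\mathbb E$, by Cauchy-Schwarz. Indeed, a diagram with $|\lambda|$ boxes contributes at most $2^{\sqrt{|\lambda|}}$ terms, and $\sum_\lambda(1+\epsilon)^{|\lambda|}A_{\lambda\lambda}<\infty$ for small $\epsilon$.

For $B+m$ variables $z_i$ and $m$ variables $w_j$ with $|z_i|>|w_j|$, Wick's theorem gives

$$\langle B|\Gamma_+\prod\psi(z_i)\prod\psi^*(w_j)\,\Gamma_-|0\rangle=\pm\,e^{\sum|t_k|^2/k}\,\frac{\Delta(z)\Delta(w)}{\prod(z_i-w_j)}\,\exp\sum_k\frac{t_kP_k-\bar t_kP_{-k}}{k}.\tag{3.3}$$

Call the last $m$ of the $z$-variables $z'_j$. The required modes are extracted by contour integration against

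$$\prod_{i=1}^Bz_i^{-N-B+i-1}\;\prod_{j=1}^m\frac{(w_j/z'_j)^M}{z'_j-w_j}.\tag{3.4}$$

Take all contours close to the unit circle, so that $\mathbb E$ commutes with the integrals. The factor $e^{\sum|t_k|^2/k}$ produces $Z_\infty$ and changes the law of $t_k$ to a Gaussian with mean $N\rho_k$ and variance $k\gamma_k$. The last factor in (3.3) then averages to

$$\exp\Big(N\sum_k\frac{\rho_k}{k}(P_k-P_{-k})-Q\Big).$$

The integrand is now holomorphic in the stated domain, and we move the contours to the stated radii.

Antisymmetrize (3.4) separately in $z_1,\dots,z_B$ and in the $z'_j$. This produces $\Delta(1/z)/B!$ and the Cauchy determinant $\det[1/(z'_j-w_k)]/m!$. Collecting the factors that couple $z$ to $(z',w)$ into $e^{\sum h(z_i)}$ gives (3.1).

For $M=N$, antisymmetrize in all $B+m$ variables instead, and use

$$\det\big[z_i^{-1},\dots,z_i^{-B},(z_i-w_j)^{-1}\big]=\pm\prod_iz_i^{-B}\prod_jw_j^B\;\frac{\Delta(z)\Delta(w)}{\prod(z_i-w_j)}.$$

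This gives (3.2). ∎

### 3.2 A bound valid at every density

**Lemma 4.** *Let $1<s\le r$. There are $C,\epsilon>0$ such that, for all $n\ge m\ge0$,*

$$s^{-n(n-m)}\oint_{|z_i|=s,\ |w_j|=1}|D_{n,m}|\,e^{\epsilon|\alpha_1|^2}\le C,\qquad\text{where }\alpha_k=\sum_i(z_i/s)^k .$$

*Proof.* Let $\alpha'_k=\sum_jw_j^k$. Counting powers of $s$, the measure $s^{-n(n-m)}|D_{n,m}|$ equals $s^{-nm}e^{X}$ times the Haar eigenvalue measure of $\mathrm U(n)\times\mathrm U(m)$, where

$$X=\sum_k\frac1k\Big[\big(2s^{-k}+\gamma_k(s^k+s^{-k})\big)\mathrm{Re}(\bar\alpha_k\alpha'_k)-\gamma_k\big(|\alpha_k|^2+|\alpha'_k|^2\big)\Big].$$

Since $2\,\mathrm{Re}(\bar\alpha\alpha')\le|\alpha|^2+|\alpha'|^2$,

$$X\le\sum_k\frac{c_k}{k}\big(|\alpha_k|^2+|\alpha'_k|^2\big),\qquad c_k=s^{-k}+\tfrac12\gamma_k(s^k-1)(1-s^{-k}).$$

By (2.2) and the equation for $r$, we have $\gamma_ks^k\le2\rho_kr^k<2$. Hence $c_k<1$ and $\sum c_k<\infty$. Choose $\epsilon<1-c_1$. Applying (2.5) with $f_k=0$ to each of the two groups bounds the integral by $\prod_k(1-c_k-\epsilon\delta_{k1})^{-2}$. ∎

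*Proof of (1.5).* Consider the term $m$ of (3.2), with $n=B+m$. On the unit circle $|e^{NS(w)}|=1$. Let $c'=\rho_1(r-r^{-1})$. By (2.3), for any $0\le\tau\le c'N$,

$$\prod_i|e^{-NS(z_i)}|\le e^{-NnS(r)-\tau(n-\mathrm{Re}\,\alpha_1)}\le e^{-NnS(r)-\tau B+\tau^2/(4\epsilon)+\epsilon|\alpha_1|^2}.$$

Take $\tau=\min(c'N,2\epsilon B)$. By Lemma 4 the term is at most $Ce^{-N(B+m)S(r)-\tau B/2}$. Since $S(r)>0$, the sum over $m$ converges and gives (1.5). ∎

### 3.3 Removing the sign problem

On the circle $|z|=r$ the integrand of $I_B$ oscillates. We now find a contour on which its phase is almost constant. Such deformations were used for complex one-matrix potentials by Guionnet, Kozlowski and Little [16]. Here the interaction is double-trace, and we choose the contour by a fixed-point argument at finite $N$.

We use the Brascamp-Lieb inequality [17]. If a probability density on a convex domain is proportional to $e^{-H}$ with $\mathrm{Hess}\,H\ge L>0$, then $\mathrm{Var}\,F\le L^{-1}\mathbb E|\nabla F|^2$.

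**Lemma 5.** *Let $1\le B\le b_0N$ and $b=B/N$. There is a contour $\Gamma\subset\mathcal A$, homotopic to the circle, with the following property. Let $\bar I_B$ be the integral over $\Gamma^B$ of the modulus of the integrand of $I_B[0]$. Then*

$$|I_B[0]|=\bar I_B\,(1+O(b)),\qquad \bar I_B=\frac{G(B+1)\,e^{-NBS(r)+O(B^3/N)}}{(2\pi)^{B/2}(N\tilde\kappa)^{B^2/2}} .$$

*Proof.* We first fix a small $\delta>0$, and then take $b_0$ small.

**Step 1: a local coordinate.** We have $S(re^{i\theta})=S(r)+\kappa\theta^2/2+O(\theta^3)$. So there is a holomorphic function $\theta(u)=u/\sqrt\kappa+O(u^2)$ on $|u|\le4\delta$ for which $S=S(r)+u^2/2$. Define the holomorphic symmetric kernel

$$W(u,u')=\log\frac{2\sin\frac12(\theta(u)-\theta(u'))}{u-u'}-\sum_k\frac{\gamma_k}{k}\cos k\big(\theta(u)-\theta(u')\big).$$

Then $W(0,0)=-\frac12\log\tilde\kappa$. Because $S$ is real on the real axis, $W(-\bar u,-\bar u')=\overline{W(u,u')}$. The linear Taylor coefficients of $W$ are therefore imaginary.

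**Step 2: a family of contours.** Let $y$ be holomorphic on $|v|<2\delta$ and real on the real axis, with sup norm $\|y\|\le\delta/10$. Put $\phi(v)=v+iy(v)$. The *window* is the arc $u=\phi(v)$ with $v\in J=[-\delta,\delta]$.

Suppose that all eigenvalues lie in the window. The integrand is then exactly

$$\frac{e^{-NBS(r)}}{(2\pi)^BB!}\,\Delta(v)^2\exp\Big(-\frac N2\sum_i\phi(v_i)^2+\sum_{i,j}K_y(v_i,v_j)\Big)\prod_idv_i,\tag{3.5}$$

where

$$K_y(v,v')=\log\frac{\phi(v)-\phi(v')}{v-v'}+W(\phi(v),\phi(v')).$$

The terms with $i=j$ supply the Jacobian and the diagonal part of $Q$. Define

$$K^{\rm I}_y(v,v')=\frac{K_y(v,v')-\overline{K_y(\bar v,\bar v')}}{2i},$$

which is holomorphic and equals $\mathrm{Im}\,K_y$ for real arguments. The phase of (3.5) is

$$\Theta=-N\sum_iv_i\,y(v_i)+\sum_{i,j}K^{\rm I}_y(v_i,v_j).$$

**Step 3: the choice of $y$.** For a probability measure $\nu$ on $J$, consider the equation

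$$y(v)=2b\int\frac{K^{\rm I}_y(v,v')-K^{\rm I}_y(0,v')}{v}\,d\nu(v').\tag{3.6}$$

For $|v|<2\delta$ and $v'\in J$, the maximum principle bounds the divided difference of $y$ by $2\|y\|/\delta$. So $K^{\rm I}_y$ is bounded there, and is Lipschitz in $y$ and in $v'$. Division by $v$ is bounded by the Schwarz lemma. For small $b_0$ the right side of (3.6) is thus a contraction in $y$. Its fixed point $y_\nu$ satisfies $\|y_\nu\|=O(b)$ and depends continuously on $\nu$ in the weak topology.

Normalize the modulus of (3.5), with $y=y_\nu$, to a probability measure on $J^B$, and write $\mathbb E_\nu$ for its expectation. The map $\nu\mapsto\mathbb E_\nu[B^{-1}\sum_i\delta_{v_i}]$ is a continuous self-map of a compact convex set. By the Schauder-Tychonoff theorem it has a fixed point. We use this $\nu$ from now on.

**Step 4: the phase is almost constant.** Put $\Xi=\sum_i\delta_{v_i}-B\nu$, which has total mass zero and mean zero. By (3.6), the part of $\Theta$ that is linear in $\Xi$ is the integral of a constant against $\Xi$, so it vanishes. Therefore

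$$\Theta=\text{const}+\iint K^{\rm I}_y\,d\Xi\,d\Xi .$$

On the convex region $v_1<\dots<v_B$, the function $-\log\Delta(v)^2$ is convex. The Hessian of the rest of the real action is at least $N(1-O(b^2))-CB\ge N/2$. Hence, for any smooth $F$,

$$\mathbb E_\nu\Big|\int F\,d\Xi\Big|^2\le2b\,\sup_J|F'|^2.\tag{3.7}$$

The kernel $K^{\rm I}_y$ is bounded on $|v|,|v'|\le3\delta/2$, so its Taylor coefficients are at most $C(3\delta/2)^{-k-l}$. Applying (3.7) to $F=v^k$ and summing gives $\mathbb E_\nu|\Theta-\text{const}|=O(b)$. Consequently $|\mathbb E_\nu e^{i\Theta}|=1-O(b)$.

**Step 5: the rest of the contour.** Join the ends of the window radially to the circle $|z|=r$, and complete $\Gamma$ along that circle. The radial segments have length $O(\delta^2+b)$. By (2.3), $\mathrm{Re}\,S\ge S(r)+c_0$ on the added part, with $c_0>0$ fixed.

Condition the modulus measure on $z_2,\dots,z_B$. The density of $z_1$ is proportional to

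$$e^{-N(\mathrm{Re}\,S(z_1)-S(r))}\prod_{j\ge2}|z_1-z_j|^2\,e^{O(B)}.$$

Its mass on the added part is at most $e^{-c_0N+CB}$. Now take a fixed sub-arc of the window on which $\mathrm{Re}\,S\le S(r)+c_0/2$. The average of $\log|z_1-z_j|$ over this sub-arc is bounded below, uniformly in $z_j$. By Jensen's inequality the mass there is at least $e^{-c_0N/2-CB}$.

So for small $b_0$, some eigenvalue leaves the window with probability at most $Be^{-c_0N/4}$. Together with Step 4, this proves the first claim.

**Step 6: the size of $\bar I_B$.** On $J^2$ we have $\mathrm{Re}\,K_y=W(0,0)+O(b+v^2+v'^2)$, and $N\sum y(v_i)^2=O(B^3/N)$. Up to a factor $e^{O(B^3/N)}$, the modulus of (3.5) therefore lies between two Gaussian weights, with $N$ replaced by $N\pm CB$.

The Gaussian weight may be extended from $J$ to $\mathbb R$ at relative cost $e^{-cN}$. This is the standard norm bound for a $B\times B$ GUE matrix with entry variance of order $1/N$ and $B\le b_0N$. Finally,

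$$\frac1{B!}\int_{\mathbb R^B}\Delta(v)^2e^{-N\sum v_i^2/2}\,dv=(2\pi)^{B/2}G(B+1)\,N^{-B^2/2},$$

and $(1\pm Cb)^{-B^2/2}=e^{O(B^3/N)}$. This proves the second claim. ∎

### 3.4 The canonical partition function

**Proposition 6.** *Let $m_0<m_1\le1$ and $M=\lceil m_1N\rceil$. There is $b_0=b_0(m_1)>0$ such that, for $0\le B\le b_0N$,*

$$Z_{B,M}=Z_\infty\,I_B[0]\,\big(1+O(e^{-cN})\big).$$

*Proof.* We have $S_M(1)=0$ and $S_M'(1)\ge m_1-m_0>0$. So we can fix $s$ slightly above $1$ with $S_M(s)\ge c_1>0$. As in (2.3), $\mathrm{Re}\,S_M\ge c_1$ on the whole circle $|z'|=s$.

On $\mathcal A$ we have $|h_{z',w}|\le Cm$. Moving the baryon contour to $\Gamma$ gives $|I_B[h_{z',w}]|\le e^{CmB}\bar I_B$, where $\bar I_0=1$. By Lemma 4 with $n=m$, the term $m$ of (3.1) is at most $C\bar I_B\,e^{-m(c_1N-CB)}$. For small $b_0$ the sum over $m\ge1$ is $O(e^{-cN})\bar I_B$, and $\bar I_B\le2|I_B[0]|$ by Lemma 5. ∎

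Take $m_1=1$. The integral $I_B[0]$ is real, and it is positive because $Z_B\ge0$. Lemma 5 now gives (1.4), which completes the proof of Theorem 1.

## 4 QCD in the Veneziano limit at finite chemical potential

### 4.1 The baryon condensation line

For $|\mu|<\mu_c$, the bound (1.5) shows that the sectors $B\ne0$ have total weight $O(e^{-cN})Z_\infty$. By (1.4), $Z_0=Z_\infty(1+O(e^{-cN}))$. This proves the first statement of Theorem 2(a).

Now let $\mu=\mu_c+Td$ with $d>0$ small. By (1.5), the sectors with $B<0$ or $B>b_0N$ are negligible. For the others, (1.4) and the asymptotics of $G$ give

$$\log\frac{e^{NB\beta\mu}Z_B}{Z_\infty}=N^2\big[\Psi(b)+O(b^3)\big]+O(\log N),\qquad\Psi(b)=bd+\frac{b^2}{2}\Big(\log\frac b{\tilde\kappa}-\frac32\Big).\tag{4.1}$$

The equation $\Psi'=0$ is (1.6). For small $b_0$ we have $\Psi''=\log(b/\tilde\kappa)\le-1$, so $\Psi(b)\le\Psi(b_*)-(b-b_*)^2/2$. Also $b^3\le4b_*^3+4b_0(b-b_*)^2$. The loss in $\Psi$ therefore exceeds the error term once $|b-b_*|>Cb_*^{3/2}$. This proves Theorem 2(b).

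The two ends of the line follow from (1.1). As $T\to0$,

$$\mu_c=\tfrac32-T\big[(1+4\eta)\log(1+4\eta)-4\eta\log4\eta\big]+O(Te^{-1/T}).$$

This is the counting estimate of refs. [1, 5], applied to the $4N_{\rm f}$ orbitals of the lowest shell. As $T\to T_c$, expanding $S$ to third order in $\log z$ gives

$$\mu_c\simeq\frac{2T}{3}\,\frac{(1-m_0)^{3/2}}{(\sum_nn^2\rho_n)^{1/2}}\ \propto\ (T_c-T)^{3/2}.$$

The line therefore ends exactly at the zero-density GWW point, as HHW expected.

### 4.2 The condensate opens the GWW gap

Let $\langle\cdot\rangle_B$ denote the average in (2.1). The Polyakov loops of the $\mathrm{SU}(N)$ theory are the averages over $B$ of $e^{-n\beta\mu}\langle\mathrm{tr}\,U^n\rangle_B$. Put $L_n=\lim N^{-1}\langle\mathrm{tr}(-U)^n\rangle_B$, and define the outer and inner resolvents

$$R_+(z)=1+\sum_{n\ge1}L_nz^{-n},\qquad R_-(z)=-\sum_{n\ge1}L_{-n}z^n .$$

For a positive distribution on the unit circle, $R_+-R_-$ is $2\pi$ times the density, and the two functions continue into each other through a gap. For the complex weight we take this as the definition: *there is a gap if $R_+$ and $R_-$ are analytic continuations of each other.*

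The derivation of (3.1) also holds with independent couplings for $\mathrm{tr}\,U^n$ and $\mathrm{tr}\,U^{-n}$. Differentiating with respect to them inserts factors $P_{\pm n}=O(B+m)$, so the terms with $m\ge1$ remain exponentially small. We obtain

$$(-1)^{n+1}\langle\mathrm{tr}\,U^{\pm n}\rangle_B=N\rho_n\pm(1+\gamma_n)\langle P_{\pm n}\rangle+O(e^{-cN}),\tag{4.2}$$

where the average on the right is taken in $I_B[0]$.

**No baryons.** For $B=0$ we have $L_{\pm n}=-\rho_n$. Expanding $1/(1-a_n)$ gives $\rho_n=\eta\sum_jq_j^n$, where the $q_j$ are the summable Boltzmann factors of a quark with a chain of gluons attached. Thus $R_-=\eta\sum_jq_jz/(1-q_jz)$ is single-valued and meromorphic in the plane. Since $R_+-R_-=zS'(z)\not\equiv0$, there is no gap.

**Finite density.** Let $B/N\to b>0$. Pass to a subsequence along which the measure $\nu$ of Lemma 5 converges, and regard the limit as a measure on its arc in the $z$-plane. By (3.7) and Step 5, normalized linear statistics concentrate under the modulus measure. By Lemma 5 they have the same limits under the complex weight, and their products factorize. Put

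$$\nu_n=\int z^nd\nu,\qquad\mathcal G(\zeta)=b\int\frac{d\nu(z)}{\zeta-z},\qquad F(z)=S'(z)+\frac bz+\frac bz\sum_n\gamma_n\big(\nu_{-n}z^n-\nu_nz^{-n}\big).$$

Insert $\sum_i\partial_{z_i}(\zeta-z_i)^{-1}$ as a total derivative in $I_B[0]$. In the limit this gives the loop equation

$$(F-2\mathcal G)^2=F^2-4H,\qquad H(\zeta)=b\int\frac{F(\zeta)-F(z)}{\zeta-z}\,d\nu(z).\tag{4.3}$$

Summing (4.2) over $n$ gives

$$R_+=1+b-\sum_n(\rho_n+b\gamma_n\nu_n)z^{-n}-z\mathcal G,\qquad R_-=\sum_n(\rho_n-b\gamma_n\nu_{-n})z^n+z\mathcal G .$$

So $R_++R_-$ is holomorphic on $\mathcal A$, and $R_+-R_-=z(F-2\mathcal G)$.

Fix a disc around $r$ in which $S'$ has only its simple zero, and take $\delta$ small enough that the window lies inside it. The right side of (4.3) is holomorphic in the disc and equals $S'^2+O(b)$. By Rouché's theorem it has exactly two zeros there.

If the two zeros coincided, $\mathcal G$ would extend holomorphically across the arc. It would then be entire, which is impossible since $\mathcal G\sim b/\zeta$ at infinity. The zeros are therefore square-root branch points, and going around either one exchanges $R_+$ and $R_-$. This proves Theorem 2(c).

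### 4.3 Order of the transition and the critical point

By (1.6) the density rises as $d/\log(1/d)$ at every $T<T_c$. There is no first-order segment, and hence no critical point on the GWW line.

The argument for a first-order transition in ref. [1] multiplies the number of baryon species by a Boltzmann factor. This correctly locates the first baryon, but it does not determine the order. For fixed $B$, (1.4) gives

$$\frac{Z_B}{Z_{B-1}}\simeq e^{-N\beta\mu_c}\,\frac{(B-1)!}{\sqrt{2\pi}\,(N\tilde\kappa)^{B-1/2}} .$$

Each baryon thus costs about $T\log N$ more free energy than the previous one, even though the theory is free. This repulsion produces the term $b^2\log b$ in (4.1), which dominates any interaction of order $b^2$ at small density.

**Corollary 7.** *Add $N^2\mathcal V(B/N)$ to the Hamiltonian, where $\mathcal V$ is continuous and $|\mathcal V(b)|\le g\min(b^2,|b|)$.*

*(i) There is $b_1>0$, locally uniform in $T$, such that for $0\le\mu\le\mu_c$ and any $\epsilon>0$, the probability of $\epsilon N\le|B|\le b_1N$ tends to zero.*

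*(ii) For $g<g_0(T)$, the onset stays at $\mu_c$ and is continuous.*

*(iii) If $\mathcal V(b_2)<0$ for some $0<b_2<4\eta$, then at sufficiently low $T$ there is $\mu<\mu_c$ at which $|B|>b_1N$ with probability tending to one.*

*Proof.* (i) For $d\le0$ the bracket in (4.1) is now at most $\frac12b^2(\log b+C)$. This is negative for $0<b\le b_1$.

(ii) By (1.5), the weight of the sector $B\ge0$ is at most

$$CZ_\infty\exp\big(NB\,[\,d-(c-\beta g)\min(b,1)\,]\big).$$

If $\beta g<c$, this forces $b=0$ for $d<0$ and $b=O(d)$ for small $d>0$. For $d>0$ the density is nonzero by (4.1).

(iii) Filling $B\le4N_{\rm f}$ orbitals of the lowest shell with all $N$ colors gives $Z_B\ge e^{-3\beta NB/2}$. As $T\to0$ we have $\mu_c\to3/2$ and $TN^{-2}\log Z_\infty\to0$. So for small $T$ and $\mu$ slightly below $\mu_c$, the sector $\lfloor b_2N\rfloor$ outweighs $Z_\infty$ by $e^{cN^2}$. By the estimate in (i), the sectors $|B|\le b_1N$ together weigh at most $N^CZ_\infty$. ∎

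A weak attraction of this kind therefore reproduces the pattern HHW proposed, with a first-order onset at low temperature and a continuous one at higher temperature. By (i), however, the jump in $B/N$ is still at least $b_1$ where the two segments meet. The junction is a critical end point, and it cannot be a tricritical point.

### 4.4 Partial deconfinement beyond the GWW line

It remains to locate $M_{\rm deconf}$. We may assume $\epsilon<\min(m_0,1-m_0)$.

**Upper bound.** Apply Proposition 6 with $m_1=m_0+\epsilon/2$ and with $m_1=1$. This gives $Z_{B,M}/Z_B=1-O(e^{-cN})$. So $M_{\rm deconf}<(m_0+\epsilon)N$ with that probability.

**Lower bound.** Let $M=\lfloor(m_0-\epsilon)N\rfloor$. Choose $K$ so that the Fejér weights $\omega_n=\max(0,1-n/K)$ satisfy $2\sum\omega_n\rho_n>m_0-\epsilon/2$. Positivity of the Fejér kernel gives

$$Y(U)=M+2\sum_n\omega_n\,\mathrm{Re}\,\mathrm{tr}(-U)^n\ge0\qquad\text{for all }U\in\mathrm U(M).$$

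Multiply the integrand of $Z_{0,M}$ by $e^{\tau NY}\ge1$, with $\tau>0$. Apart from the factor $e^{\tau NM}$, this replaces $f_n$ by $f_n-\tau n\omega_n$. Then (2.5) and (1.3) give

$$Z_{0,M}\le Z_\infty\exp\Big(N^2\Big[\tau\Big(\frac MN-2\sum_n\omega_n\rho_n\Big)+C\tau^2\Big]\Big)\le Z_\infty\,e^{-2c_\epsilon N^2}$$

for a small fixed $\tau$. Since $A$ is positive semidefinite, the Cauchy-Schwarz inequality gives

$$Z_{B,M}\le(Z_{0,M}Z_\infty)^{1/2}\le Z_\infty\,e^{-c_\epsilon N^2}.$$

On the other hand, (1.4) gives $Z_B\ge\frac12Z_\infty e^{-CbN^2}$. For $b\le b_\epsilon$ with $b_\epsilon$ small, the probability of $M_{\rm deconf}\le M$ is therefore at most $e^{-cN^2}$.

Both bounds include $B=0$. This proves Theorem 2(d) and completes the proof of Theorem 2(a). ∎

Across the GWW line, then, $M_{\rm active}$ jumps from $m_0N$ to $N$ while $M_{\rm deconf}/N$ is continuous. At low temperature $m_0\simeq8\eta\,e^{-3/(2T)}$ is small but nonzero. Near the line, the confined phases CC-1 and CC-2 of ref. [1] are thus the low-temperature tails of PD-1 and PD-2.

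## 5 Discussions

In the free theory on $\mathrm S^3$, the first two proposals of HHW hold and the third does not. The condensate opens the gap and partial deconfinement survives it, but the transition is continuous along the whole line. This does not exclude a first-order transition in large-volume QCD. It shows that baryon masses of order $N$ and exponentially many species are not enough to produce one.

Three questions remain open:

- We establish PD-2 only in a strip next to the GWW line. We have not located its boundary with complete deconfinement.
- For $\eta<1/(2\sqrt2)$, our proofs apply only at temperatures low enough that $a_n\le2f_n$ for all $n$.
- Corollary 7 covers interactions that depend only on $B$. Gauge interactions also break the $\mathrm U(N)\times\mathrm U(N)$ symmetry that we used to define $M_{\rm deconf}$, so they would require an extended definition, perhaps along the lines of ref. [12].

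## Appendix A: Notation summary

| Symbol | Meaning |
|---|---|
| $N$, $\eta$ | Number of colors, and $N_{\rm f}/N$ |
| $B$, $b$ | Baryon number, and $B/N$ |
| $\mu$, $\mu_c$, $d$ | Quark chemical potential, its critical value, and $(\mu-\mu_c)/T$ |
| $a_n$, $f_n$ | Gluon and quark couplings at winding $n$ |
| $\rho_n$, $\gamma_n$ | $f_n/(1-a_n)$ and $a_n/(1-a_n)$ |
| $S$, $r$, $\kappa$ | One-baryon action, its saddle point, and its curvature there |
| $m_0$ | $M_{\rm deconf}/N$ at zero density |
| $Z_{B,M}$ | Weight of states with baryon number $B$ and $M_{\rm deconf}\le M$ |
| $I_B$, $\bar I_B$ | The baryon matrix model, and its modulus integral on $\Gamma$ |

## References

1. M. Hanada, J. Holden and H. Watanabe, *New phases in QCD at finite temperature and chemical potential*, arXiv:2509.04671.
2. B. Sundborg, hep-th/9908001; O. Aharony, J. Marsano, S. Minwalla, K. Papadodimas and M. Van Raamsdonk, hep-th/0310285.
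3. M. Hanada and J. Maltz, arXiv:1608.03276; D. Berenstein, arXiv:1806.05729; M. Hanada, G. Ishiki and H. Watanabe, arXiv:1812.05494.
4. H. J. Schnitzer, hep-th/0402219; M. Hanada and B. Robinson, arXiv:1911.06223.
5. Y. Hidaka, L. McLerran and R. D. Pisarski, arXiv:0803.0279.
6. S. Hands, T. J. Hollowood and J. C. Myers, *QCD with chemical potential in a small hyperspherical box*, arXiv:1003.5813.
7. T. J. Hollowood, S. P. Kumar and J. C. Myers, *Weak coupling large-N transitions at finite baryon density*, arXiv:1110.0696.
8. T. J. Hollowood and J. C. Myers, *Deconfinement transitions of large N QCD with chemical potential at weak and strong coupling*, arXiv:1207.4605.
9. O. Borisenko, V. Chelnokov and S. Voloshyn, *The Polyakov loop models in the large N limit: Phase diagram at finite density*, arXiv:2111.00474.
10. S. Voloshyn, *Polyakov loop model with exact static quark determinant in the 't Hooft-Veneziano limit: the SU(N) case*, arXiv:2512.07026.
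11. D. Berenstein and K. Yan, *The endpoint of partial deconfinement*, arXiv:2307.06122.
12. H. Shimada and H. Watanabe, *Dominant Young diagrams in matrix models and partial deconfinement*, arXiv:2609.13067.
13. A. Okounkov, *Infinite wedge and random partitions*, Selecta Math. 7 (2001) 57; A. Borodin and A. Okounkov, Integral Equations Operator Theory 37 (2000) 386.
14. S. Murthy, *Unitary matrix models, free fermion ensembles, and the giant graviton expansion*, arXiv:2202.06897; D. S. Eniceicu, arXiv:2302.04887.
15. A. Böttcher and H. Widom, *Szegő via Jacobi*, Linear Algebra Appl. 419 (2006) 656.
16. A. Guionnet, K. Kozlowski and A. Little, *Asymptotic expansion of the partition function for β-ensembles with complex potentials*, arXiv:2411.10610.
17. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. 22 (1976) 366.
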